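# A short proof of the free field realization of self-dual Heisenberg–Virasoro modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamović and Radobolja realized the self-dual irreducible modules of the twisted Heisenberg–Virasoro algebra at level zero, and their logarithmic self-extensions, inside a deformed Whittaker module. We prove their theorem from one observation: an explicit quadratic expression in the generators acts as the level operator plus a locally nilpotent operator. The proof uses no theory of Verma modules, and it determines all submodules. A separate section gives short proofs of their companion results on Verma modules and singular vectors.

## 1. Introduction

Fix complex numbers $c_L$ and $c_{LI}\ne0$, and put $\kappa=(c_L-2)/24$. A level zero module for the twisted Heisenberg–Virasoro algebra $\mathcal H$, with these central charges, is a vector space with operators $L_n,I_n$ ($n\in\mathbb Z$) such that

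$$
\begin{aligned}
[L_n,L_m]&=(n-m)L_{n+m}+\tfrac{n^3-n}{12}\,c_L\,\delta_{n+m,0},\\
[L_n,I_m]&=-mI_{n+m}-(n^2+n)\,c_{LI}\,\delta_{n+m,0},\qquad [I_n,I_m]=0 .
\end{aligned}
$$

Let $\mathcal H_\pm$ be the span of the $L_n,I_n$ with $\pm n>0$. Write $V(h,h_I)$ for the Verma module of highest weight $(h,h_I)$, and $L(h,h_I)$ for its irreducible quotient. A module is *logarithmic of rank $m$* if the nilpotent part $J$ of $L_0$ satisfies $J^m=0\ne J^{m-1}$. It has *infinite rank* if no power of $J$ vanishes.

Among the self-dual modules $L(h,c_{LI})$, the Fock spaces of [AR1] realize only the one with $h=\kappa$. In [AR2] all the others are realized, by applying the deformation of Adamović and Milas [AM1] to the Whittaker module of Adamović, Lü and Zhao [ALZ]. Section 2 defines the resulting module $\widetilde\Pi_\lambda$, its vector $w_\lambda$, and its operators $d_0$ and $Q$.

**Theorem 1.** *Let $\lambda\neq0$, $h=\kappa+\lambda$ and $M=\widetilde\Pi_\lambda$. For $n\ge0$ put $M^{(n)}=U(\mathcal H)\,d_0^{\,n}w_\lambda$.*

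1. *$M$ is logarithmic of infinite rank.*
2. *$M^{(0)}$ is irreducible and self-dual, with highest weight $(h,c_{LI})$.*
3. *The $M^{(n)}$ increase, their union is $M$, and $M^{(n+1)}/M^{(n)}\cong L(h,c_{LI})$. The module $M^{(n)}$ is logarithmic of rank $n+1$.*
4. *The $M^{(n)}$ are the only nonzero proper submodules of $M$, and $M^{(n)}=\ker(Q-\lambda)^{n+1}$.*

*In particular, $M^{(1)}$ is a non-split self-extension of $L(h,c_{LI})$ of rank two.*

Parts 1–3 and the last sentence are [AR2, Theorem 6.3 and Corollary 6.4]. The rank in part 3 is misprinted there as $n$; the definition and the abstract of [AR2] both agree with $n+1$.

**The known proof.** The proof in [AR2], the only one I know, has two separate inputs.

- The vectors $d_0^{\,n}w_\lambda$ generate $M$. This is shown by a double induction over oscillator monomials [AR2, Lemma 6.2].
- The Verma module $V(h,c_{LI})$ is irreducible. Billig [B, Theorem 1(a)] derives this from the determinant formula of Arbarello, De Concini, Kac and Procesi [ACKP]. One can avoid the determinant by analysing the action of $\mathcal H_+$ on ordered Poincaré–Birkhoff–Witt (PBW) monomials, as in [B, Lemma 3] or [CG].

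**What is new.** We use neither input. Generation and irreducibility both follow from the single identity (5) below, which reduces the theorem to the fact that a finite difference lowers the degree of a polynomial by one. The same argument gives part 4, which is not stated in [AR2]. The only outside facts needed are the PBW theorem and the oscillator construction of the Virasoro algebra.

Section 2 recalls the construction, and Section 3 is the whole proof of Theorem 1. Section 4 treats the companion results.

## 2. The modules

Let $p\in\mathbb Z$, and let $M_0$ be a vector space with operators $d_0,T$ satisfying $[d_0,T]=2T$. On

$$M=\mathbb C[c_{-n},d_{-n}:n\geq1]\otimes M_0$$

set $c_0=p-1$, and for $n>0$ set $c_n=2n\,\partial/\partial d_{-n}$ and $d_n=2n\,\partial/\partial c_{-n}$. Give $c_{-n}$ and $d_{-n}$ *level* $n$. The level $k$ subspace $M_k$ is the $k$-eigenspace of

$$N=\tfrac12\sum_{n>0}(c_{-n}d_n+d_{-n}c_n).$$

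Define

$$
L_n^\circ=\tfrac12\sum_{k\in\mathbb Z}:\!c_kd_{n-k}\!:+\,(n+1)\bigl(\tfrac12d_n-\kappa c_n\bigr),
$$

$$
u(z)=\sum_{n\in\mathbb Z}u_nz^{-n}=Tz^pe^{\phi(z)},\qquad \phi(z)=-\sum_{k\neq0}\frac{c_k}{k}z^{-k}.
$$

The $c_k$ and $T$ commute with one another, and each $u_n$ acts on any vector by a finite sum. The operator $L_n^\circ$ lowers the level by $n$, and $u_n$ lowers it by $n+p$. The deformed action of [AR2] is

$$L_n=L_n^\circ+u_n,\qquad I_n=-c_{LI}\,c_n. \tag{1}$$

For completeness we check that (1) is an action of $\mathcal H$ (compare [AM2]). By the standard oscillator construction [K], the $L_n^\circ$ satisfy the Virasoro relations with central charge $2+24\kappa=c_L$. The definitions give

$$[L_n^\circ,c_m]=-mc_{n+m}+(m^2-m)\delta_{n+m,0},\qquad [L_n^\circ,T]=(c_n+\delta_{n,0})T .$$

With $\theta=z\,d/dz$, the Leibniz rule then gives

$$[L_n^\circ,u(z)]=z^n(\theta\phi+p+n)\,u(z)=\theta\bigl(z^nu(z)\bigr),$$

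that is, $[L_n^\circ,u_m]=-mu_{n+m}$. Since the $u_n$ and $c_m$ all commute, the operators (1) satisfy the relations of $\mathcal H$. Moreover $Q=u_0$ commutes with them.

Separating the term $k=0$ in $L_n^\circ$, we obtain

$$L_n=\tfrac{n+p}{2}\,d_n+\tfrac12\sum_{k\ne0}c_kd_{n-k}-\kappa(n+1)c_n+u_n\qquad(n\neq0), \tag{2}$$

$$L_0=N+\tfrac p2\,d_0+\kappa(1-p)+Q. \tag{3}$$

The module $\widetilde\Pi_\lambda$ is the case

$$p=0,\qquad M_0=\mathbb C[t],\qquad d_0=t,\qquad (Tf)(t)=\lambda f(t-2),\qquad w_\lambda=1 .$$

In the notation of [AR2], $T=e^c$, $u(z)=zY(e^c,z)$ and $L_n=\widetilde{L(n)}$.

## 3. Proof of Theorem 1

Here $p=0$, so $L_n$ and $I_n$ lower the level by $n$, and $I_0=c_{LI}$.

**Lemma.** *Every submodule $X\subset M$ is generated by $X\cap M_0$.*

*Proof.* Grade $M$ by *charge*: the number of factors $c_{-n}$ minus the number of factors $d_{-n}$, where $n\ge1$. For every $k\ne0$, the operator $c_k$ raises the charge by one and $d_k$ lowers it by one. The operators $d_0$ and $T$ preserve it. So (2) says that

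$$L_n=\tfrac n2\,d_n+R_n\qquad(n\ne0), \tag{4}$$

where no term of $R_n$ lowers the charge. Consequently

$$\Omega:=\sum_{n>0}\frac1n\bigl(c_{-n}L_n-L_{-n}c_n\bigr)=N+\sum_{n>0}\frac1n\bigl(c_{-n}R_n-R_{-n}c_n\bigr). \tag{5}$$

On $M_k$, only the terms with $n\le k$ contribute. The last sum preserves $M_k$ and strictly raises the charge. The charges in $M_k$ lie between $-k$ and $k$, so

$$(\Omega-k)^{2k+1}=0\quad\text{on }M_k. \tag{6}$$

Since $c_n=-I_n/c_{LI}$, the operator $\Omega$ preserves $X$. By (6) its generalized eigenspaces are the $M_k$, so $X$ is the direct sum of the spaces $X_k=X\cap M_k$. For $k>0$, (6) also shows that $\Omega$ is invertible on $X_k$. Hence

$$X_k=\Omega X_k\subset\sum_{n=1}^k\bigl(I_{-n}X_{k-n}+L_{-n}X_{k-n}\bigr).$$

Thus each positive level of $X$ is generated by the lower ones. ∎

*Proof of the theorem.* Put $J=Q-\lambda$, so that $L_0=h+N+J$ by (3). On $M_0=\mathbb C[t]$ we have $Q=T$, and therefore

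$$(Jf)(t)=\lambda\bigl(f(t-2)-f(t)\bigr).$$

This kills constants and lowers the degree of every other polynomial by exactly one. So a polynomial of degree $n$ generates, under $L_0$, the space $P_n$ of all polynomials of degree at most $n$. The $L_0$-stable subspaces of $M_0$ are therefore $0$, the $P_n$, and $\mathbb C[t]$.

Since $\mathcal H_+$ kills $M_0$, we have $M^{(n)}=U(\mathcal H_-)P_n$, whose level zero part is $P_n$. By the Lemma, a submodule is determined by its level zero part. The complete list of submodules is thus

$$0\subsetneq M^{(0)}\subsetneq M^{(1)}\subsetneq\cdots\subsetneq M. \tag{7}$$

The submodules $\bigcup_nM^{(n)}$ and $\ker J^{n+1}$ have level zero parts $\mathbb C[t]$ and $P_n$. They therefore equal $M$ and $M^{(n)}$, respectively. This proves part 4.

It follows that $J$ is locally nilpotent. It commutes with $N$, so it is the nilpotent part of $L_0$. Since $J^{n+1}M^{(n)}=0$ and $J^nt^n\ne0$, the module $M^{(n)}$ has rank $n+1$, and $M$ has infinite rank.

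Put $M^{(-1)}=0$. By (7), each $M^{(n)}/M^{(n-1)}$ is irreducible, and $M^{(0)}$ has no complement in $M^{(1)}$. The class of $t^n$ is a highest weight vector of weight $(h,c_{LI})$, because $Jt^n\in M^{(n-1)}$. So $M^{(n)}/M^{(n-1)}\cong L(h,c_{LI})$.

Finally, the contragredient of $L(h,c_{LI})$ is its graded dual, on which $L_n$ and $I_n$ act as the transposes of $L_{-n}$ and $2c_{LI}\delta_{n,0}-I_{-n}$. It is irreducible, with highest weight $(h,2c_{LI}-c_{LI})=(h,c_{LI})$. Hence $M^{(0)}$ is self-dual. ∎

## 4. Verma modules and singular vectors

The charge grading also gives direct proofs of the companion results of [AR2]. It plays here the role that the $I$-degree plays in [B].

Let $p\ge1$ and $h\in\mathbb C$, and define $\mu$ by $p\mu/2=h+\kappa(p-1)$. In Section 2 take

$$M_0=\mathbb C[T,T^{-1}]\,v,\qquad d_0T^jv=(\mu+2j)T^jv .$$

Then $M$ is the module $\widetilde{\Pi(p,r)}$ of [AR2], with $h=h_{p,r}$ and $T^jv=v_{p,r-2j}$. Put $W_j=U(\mathcal H)T^jv$ and $Z^{(m)}=\ker Q^{m+1}$, and define

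$$S=\sum_{k\ge0}S_kz^k=\exp\Bigl(-\sum_{n>0}\frac{c_{-n}}nz^n\Bigr).$$

**Theorem 2.**

(a) *$W_j\cong V(h+jp,(1-p)c_{LI})$. Up to scalars, its singular vectors are the $T^iv$ with $i\ge j$.*

(b) *$M=\bigcup_{m\ge0}Z^{(m)}$. The module $Z^{(m)}$ has rank $m+1$, and $Z^{(m)}/Z^{(m-1)}\cong\bigcup_{j\in\mathbb Z}W_j$.*

(c) *The singular vector of weight $h+p$ in the Verma module $W_0$ is*

$$Tv=\Bigl(\sum_{i=1}^pL_{-i}S_{p-i}+\bigl(h+\kappa(p-1)\bigr)S_p-(\kappa-1)\sum_{i=1}^p(i-1)c_{-i}S_{p-i}\Bigr)v .$$

These are, respectively, Theorem 5.3, the $\mathcal H$-module statements of Theorem 5.4, and the formula of Proposition 4.2 in [AR2]. The proofs there rest on the structure of Verma and Fock modules established in [B] and [AR1]. The proof below uses neither.

*Proof.* Both $\mathcal H_+$ and $Q$ lower the level, so they kill $M_0$. By (3), $T^jv$ is a highest weight vector of weight $(h+jp,(1-p)c_{LI})$.

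Grade $M$ by *weight*, the eigenvalue of $L_0-Q$. It equals $h+k+ip$ on monomials of level $k$ with $T$-exponent $i$. The monomials with $i\ge j$ span a submodule $A_j$ with finite-dimensional weight spaces.

Modify the charge by giving $T$ charge $-1$. Formula (2) and the definition of $u(z)$ give

$$L_n=\tfrac{n+p}2\,d_n+\delta_{n,-p}T+R_n\quad(n\ne0),\qquad Q=-2T\frac{\partial}{\partial d_{-p}}+Q', \tag{8}$$

where no term of $R_n$ lowers the charge and every term of $Q'$ raises it.

Call the lowest-charge component of a nonzero vector its *leading part*. If two nested subspaces of a weight space of $A_j$ have the same leading parts, then they are equal: cancel leading parts repeatedly, noting that only finitely many charges occur.

(a) Apply a PBW monomial of $U(\mathcal H_-)$ to $T^jv$. By (8), the leading part of the result is obtained, up to a nonzero scalar, by the substitution

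$$I_{-n}\mapsto c_{-n},\qquad L_{-n}\mapsto d_{-n}\ \ (n\ne p),\qquad L_{-p}\mapsto T .$$

This produces every monomial of $A_j$ not involving $d_{-p}$, each exactly once. So the PBW vectors are linearly independent, and $W_j$ is a Verma module.

Clearly $W_j\subset A_j\cap\ker Q$. By (8), the leading part of a vector in $\ker Q$ does not involve $d_{-p}$. Comparing leading parts gives

$$W_j=A_j\cap\ker Q. \tag{9}$$

In particular $W_j\cap M_0$ is spanned by the $T^iv$ with $i\ge j$, which have distinct weights.

It remains to see that every vector killed by $\mathcal H_+$ lies in $M_0$. Subtract its level zero component. If the remainder were nonzero, then by (8) its leading part would be killed by all $c_n,d_n$ with $n>0$. That leading part would have level zero, a contradiction.

(b) The map $-2T\,\partial/\partial d_{-p}:A_j\to A_{j+1}$ is onto and preserves weight and charge. Comparing leading parts gives $QA_j=A_{j+1}$, so $Q:M\to M$ is onto. Hence $Q^m$ induces an isomorphism $Z^{(m)}/Z^{(m-1)}\to\ker Q$, and $\ker Q=\bigcup_jW_j$ by (9). Since $Q$ lowers the level, it is locally nilpotent, and it is the nilpotent part of $L_0$. The other two assertions follow.

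(c) Put

$$x=\sum_{n>0}c_{-n}z^n,\qquad y=\sum_{n>0}d_{-n}z^n,\qquad b=\sum_{n>0}(n-1)c_{-n}z^n,\qquad \Lambda=\sum_{n>0}L_{-n}z^n .$$

By (2), modulo $z^{p+1}$,

$$\Lambda v\equiv\bigl(\tfrac12(x+p-\theta)y+\tfrac\mu2x+\kappa b+z^pT\bigr)v .$$

We have $\theta S=-xS$. Also $[\Lambda,S]=-bS$, because $[L_{-n},c_{-k}]=kc_{-n-k}$ for $n,k>0$. Therefore

$$\Lambda Sv\equiv\bigl(\tfrac12(p-\theta)(Sy)-\tfrac\mu2\,\theta S+(\kappa-1)bS+z^pT\bigr)v .$$

Take the coefficient of $z^p$. The first term on the right contributes nothing, and what remains is the stated formula. ∎
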